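# The $k$-Server Problem with Arbitrary Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $k$-Server with Preferences Problem of Castenow et al., a request accepts either every server or one named server. We study the full version, known as Heterogeneous $k$-Server, in which each request names an arbitrary set of acceptable servers. Published bounds for it cover only uniform metrics or special request types.

We determine its deterministic competitive ratio on general metrics up to a polynomial factor. The ratio is at least $k!-1$, already on the real line, and it is $O(k^6\cdot k!)$ on every metric space. The lower bound needs only requests that reject a single server. The upper bound holds even if each request imposes an arbitrary monotone condition on the servers at its location.

Randomization reduces the ratio to a polynomial in $k$ on every metric space. If the requested sets form a laminar family, a deterministic algorithm also achieves a polynomial ratio. Adding one set to a laminar family can make the deterministic ratio exponential.

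## 1 Introduction

Suppose an operator runs $k$ virtual machines and migrates them between the sites of a network as clients ask for service. If the machines are interchangeable, keeping the migration cost low is the $k$-Server Problem. Usually they differ in software, owner, or security level, and each client accepts only some of them.

Castenow et al. [1] modeled this by requests that accept either all servers or one specific server. They showed that the deterministic ratio on uniform metrics then lies between $2k-1$ and $2k+14$. As next steps, they named other metric spaces and requests that come with a set of servers. Chrobak et al. [2] studied the model with sets, mainly on uniform metrics, and left general metrics open.

This paper treats arbitrary sets and arbitrary metrics together. For identical servers, the worst metric space is no harder for deterministic algorithms than the uniform one [3, 5]. With preferences, we show that the geometry can turn a polynomial ratio into a factorial one, and that nothing worse can happen.

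### 1.1 Our Results

Our main result is that the deterministic competitive ratio on general metrics is $k!$ up to a polynomial factor (Theorems 1 and 4). The table lists all our bounds. A *veto request* accepts every server but one. A family of sets is *laminar* if any two of its sets are disjoint or nested.

| Requests | Algorithm | Uniform metrics (known) | General metrics (this paper) |
|---|---|---|---|
| arbitrary sets | deterministic | $\Omega(2^k/\sqrt k)$, $O(k2^k)$ [2, 9] | $\ge k!-1$, $\ O(k^6\cdot k!)$ |
| general and veto | deterministic | $O(k^3)$ [2] | $\ge k!-1$ |
| arbitrary sets | randomized | $\Omega(k)$, $O(k\log k)$ [2, 10] | $O(k^3\log^4k)$; $\ O(k^2\log^6k)$ using [6] |
| laminar | deterministic | $O(k^2)$ [2] | $O(k^8\log^4k)$ |
| laminar plus one set | deterministic | $O(k^3)$ [2] | $\Omega(2^{k/2}/\sqrt k)$ |

All three algorithms start from one reduction (Section 4). We simulate a classical $k$-server algorithm that ignores the preferences, and we call its servers *carriers*. The real servers ride on the carriers and jump between them. This leaves a problem on $k$ moving points.

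The deterministic algorithm **Split** (Section 5) distributes the servers recursively over a changing hierarchy of the carriers. There are $k^k$ assignments, but an antichain argument bounds the cost of the search by about $k!$. The randomized algorithm **Leader** (Section 6) follows the minimizer of a perturbed work function. The algorithm **Quota** (Section 7) rounds the distribution of Leader deterministically when the sets are laminar.

### 1.2 Related Work

Manasse, McGeoch, and Sleator [3] introduced the $k$-Server Problem and proved the lower bound $k$. Koutsoupias and Papadimitriou [4] showed that the Work Function Algorithm is $(2k-1)$-competitive. Recent preprints obtain the deterministic ratio $k$ [5] and the randomized ratio $O(\log^2k)$ [6] on every metric space.

The closest earlier works are [1] and [2]. For a family $\mathcal S$ of requestable sets, Chrobak et al. prove the bound $k^2|\mathcal S|$ on uniform metrics. Theorem 1 rules out any bound polynomial in $k$ and $|\mathcal S|$ on general metrics. For requests that accept all servers or one, Castenow et al. report the ratio $4k$ on general metrics, and Chrobak et al. obtain $O(k)$ on weighted stars.

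Requests with sets are a special case of the generalized $k$-Server Problem [7]. For that problem, published algorithms on general metrics handle only $k=2$ [8]. Its uniform case is treated by Bansal et al. [9] and Hwang [10]. We know of no published bound in $k$ alone for arbitrary sets on general metrics when $k\ge3$.

Several of our tools have predecessors.

- The lower bound averages over offline solutions, as in [3]. Forcing a permutation and then forbidding one position to one server also appears in [10].
- A simulated $k$-server algorithm is used for online clustering in [11].
- Recursion over well-separated subspaces goes back to [12]. Changing tree embeddings appear in [13, 14].
- Leader uses the random partitions of [15], the least-element lists of [16], and the perturbed leader of [17]. Random linear perturbations of a work function underlie the functional Steiner point [18]. Our threshold argument resembles the isolation lemma [19].
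- Stable discretization of fractional server masses, which Quota needs, is used for identical servers in [20].

## 2 Model and Notation

**The Problem.** There are $k\ge2$ servers $K=\{1,\dots,k\}$ at given initial positions in a metric space $(M,d)$. Several servers may share a point. At time $t=1,\dots,T$, a request $(r_t,\mathcal F_t)$ arrives. Here $r_t\in M$, and the *preference* $\mathcal F_t$ is a nonempty family of nonempty subsets of $K$ that is closed under supersets. The algorithm must move servers so that the set of servers on $r_t$ belongs to $\mathcal F_t$. Its cost is the total distance moved.

A *set request* $(r,S)$ asks for at least one server of $S$ on $r$. It is *general* if $S=K$. Our lower bounds use only set requests. Theorems 4 and 7 allow all preferences, such as "at least three servers of $S$".

**Additional Notation.** We write ALG and OPT for the online and optimal offline costs. An algorithm is $c$-competitive if $\mathbb E[\mathrm{ALG}]\le c\cdot\mathrm{OPT}+\text{const}$, where the constant does not depend on the requests. The adversary is oblivious, and computation is unrestricted. Time $0$ has no request, and time intervals consist of integers.

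## 3 The Lower Bound is $k!-1$

**Theorem 1.** *Let $M$ be unbounded or have an accumulation point. Every deterministic online algorithm on $M$ has a competitive ratio of at least $k!-1$, even if only general and veto requests appear.*

*Proof.* Fix a large $W$. By the assumption on $M$, there are distinct points $p_1,\dots,p_k$ such that the distances $L_i=d(p_1,p_i)$ satisfy $L_{i+1}\ge WL_i$.

A *permutation* $\pi$ is a configuration with server $\pi(i)$ on $p_i$ for every $i$. For $\pi\ne\sigma$, let $h(\pi,\sigma)\ge2$ be the largest index at which they differ. All $p_i$ with $i<g$ lie within $L_g/W$ of $p_1$. This gives two bounds on the cost of moving between permutations.

- If their largest differing index is $g$, the cost is between $2L_g(1-1/W)$ and $2L_g+2kL_g/W$.
- If they agree at all indices $\ge g$, the cost is at most $2kL_g/W$.

**The Sequence.** By the triangle inequality, we may assume that the algorithm is lazy: it moves only when a request is unserved, and then it moves one server onto the request. If some $p_i$ is uncovered, we issue a general request there. Otherwise the algorithm is in a permutation $\pi$, and we issue the veto request $(p_1,K\setminus\{\pi(1)\})$. Every request forces a move within a fixed finite set of points, so ALG tends to infinity.

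**The Offline Solutions.** Let $\sigma\neq\pi$ and $h=h(\pi,\sigma)$. In $\sigma$, the server $\pi(h)$ is at an index below $h$. Let $Y(\pi,\sigma)$ arise from $\sigma$ by exchanging this server with the one on $p_1$. Then $Y(\pi,\sigma)$ agrees with $\sigma$ at all indices $\ge h$. It has $\pi(h)\ne\pi(1)$ on $p_1$, so it serves the veto request issued for $\pi$.

We maintain $k!-1$ offline solutions. At a veto request issued for $\pi$, they are named by the permutations $\sigma\ne\pi$, and solution $\sigma$ is in $Y(\pi,\sigma)$. Setting this up for the first time has a bounded cost. The general requests are free, since the solutions are always in permutations.

Let two consecutive veto requests be issued for $\pi$ and $\pi'$. If $\pi=\pi'$, no offline solution moves. Otherwise let $g=h(\pi,\pi')$. The algorithm has paid at least $2L_g(1-1/W)$ in between. We rename solution $\pi'$ to $\pi$ and keep all other names.

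- If $h(\pi,\sigma)>g$, then $h(\pi',\sigma)=h(\pi,\sigma)$, and $\pi$ and $\pi'$ agree at this index. Solution $\sigma$ does not move.
- If $h(\pi,\sigma)\le g$ and $\sigma\ne\pi'$, then also $h(\pi',\sigma)\le g$. Both $Y(\pi,\sigma)$ and $Y(\pi',\sigma)$ agree with $\sigma$ at all indices $\ge g$. The move costs at most $2kL_g/W$.
- The renamed solution moves from $Y(\pi,\pi')$ to $Y(\pi',\pi)$. These agree above $g$, so the move costs at most $2L_g+2kL_g/W$.

Together, the offline solutions pay at most $2L_g(1+k\cdot k!/W)$. Hence, on every prefix of the sequence,
$$(k!-1)\,\mathrm{OPT}\le\frac{1+k\cdot k!/W}{1-1/W}\,\mathrm{ALG}+\text{const}.$$
Since $W$ is arbitrary, the theorem follows. ∎

## 4 Carriers and Hierarchies

**Carriers.** A *carrier system* is an online algorithm for the classical $N$-Server Problem on $r_1,r_2,\dots$, where $N\ge k$. Its servers are the *carriers*, and carrier $j\le k$ starts at the position of server $j$. We use the following notation.

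- $a_t$ is a carrier on $r_t$ at time $t$.
- $d_t(a,b)$ is the distance between carriers $a$ and $b$ at time $t$.
- $\mu_t$ is the total carrier movement in step $t$, and $\mu=\sum_t\mu_t$.
- $\Delta$ is the diameter of the carriers at time $0$.

Note that $|d_t(a,b)-d_{t-1}(a,b)|\le\mu_t$.

The *standard system* is the Work Function Algorithm with $N=k$. On every metric space, it pays at most $2k-1$ times the optimal $k$-server cost, plus a constant depending on the initial configuration [4]. Every solution of our problem covers each $r_t$. So the standard system satisfies
$$\mu\le(2k-1)\,\mathrm{OPT}+\text{const}.\tag{1}$$

A *schedule* $x$ is a sequence $x_0,\dots,x_T$ of assignments of servers to carriers such that $x_t^{-1}(a_t)\in\mathcal F_t$ for all $t\ge1$. Let
$$\operatorname{jump}(x)=\sum_{t\ge1}\sum_{j\in K}d_t\big(x_{t-1}(j),x_t(j)\big).$$

**Lemma 2.** *Keeping every server on its carrier under a schedule $x$ serves all requests at a cost of at most $\operatorname{jump}(x)+k\mu+k\Delta$. Moreover, there is a schedule $x^*$ with $x_0^*(j)=j$ and $\operatorname{jump}(x^*)\le\mathrm{OPT}+k\mu$.*

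*Proof.* A server pays at most $\Delta$ to reach its first carrier. In step $t$, it pays at most $\mu_t$ to follow its old carrier, and then it jumps. This proves the first claim.

For the second, let $o_t(j)$ be the position of server $j$ in an optimal solution. Set $x_t^*(j)=a_t$ if $o_t(j)=r_t$, and $x_t^*(j)=x^*_{t-1}(j)$ otherwise. This is a schedule because $\mathcal F_t$ is closed under supersets.

Fix $j$, and let $\gamma_t$ be the distance from $o_t(j)$ to carrier $x_t^*(j)$ at time $t$. In both cases, the jump of $j$ plus $\gamma_t$ equals the distance from $o_t(j)$ to carrier $x^*_{t-1}(j)$ at time $t$. This distance is at most $\gamma_{t-1}+d(o_{t-1}(j),o_t(j))+\mu_t$. Sum over $t$ and $j$, using $\gamma_0=0$. ∎

**The Hierarchy.** For the standard system, we cluster the carriers online. A *block* is a set $V$ of carriers together with a time interval. The root block consists of all carriers and $[0,T]$. If $|V|\ge2$, the interval of the block is cut into *epochs* as follows.

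An epoch $E$ that starts at $t_0$ has the *scale* $D_E=\max_{a,b\in V}d_{t_0}(a,b)$. Let $\tau=D_E/(100k^2)$. The epoch contains the times $t\ge t_0$ of the block for which $\mu_{t_0+1}+\dots+\mu_t\le\tau/2$. Its *parts* are the connected components of the graph on $V$ that joins $a$ and $b$ if $d_{t_0}(a,b)<\tau$. Each part forms a child block with the interval $E$.

There are at least two parts. Indeed, if $D_E=0$, the graph has no edges, and otherwise $(k-1)\tau<D_E$. Thus the blocks that exist at time $t$ form a tree whose leaves are the single carriers. This tree is known at time $t$.

For $a\ne b$, let $\delta_t(a,b)$ be the scale of the epoch at time $t$ that has $a$ and $b$ in different parts. Let $\delta_t(a,a)=0$. Define $\operatorname{tree}(x)$ like $\operatorname{jump}(x)$, with $\delta_t$ in place of $d_t$. Let $R=\sum_ED_E$ be the sum over all epochs of all blocks.

**Lemma 3.**

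1. *Every epoch of a child block of $E$ has scale at most $D_E/(100k)$.*
2. *Every schedule satisfies $\operatorname{jump}(x)\le2\operatorname{tree}(x)$ and $\operatorname{tree}(x)\le200k^2\operatorname{jump}(x)$.*
3. *$R=O(k^3\mu+\Delta)$.*

*Proof.* During $E$, distances differ by at most $\tau/2$ from those at its start. So each part has diameter at most $k\tau$, and distances between different parts lie in $[\tau/2,\,2D_E]$. This gives the first two claims.

Suppose $E$ starts at $t_0$ and the next epoch of its block starts at $t_1$. Then $D_E\le200k^2(\mu_{t_0+1}+\dots+\mu_{t_1})$. At any time, at most $k-1$ blocks have two or more carriers. So epochs that are not last in their block contribute at most $200k^2(k-1)\mu$ to $R$.

The last epoch of the root contributes at most $\Delta+\mu$. Every epoch has at most $k$ child blocks, so by the first claim all other last epochs contribute at most $R/100$. Rearranging gives the third claim. ∎

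## 5 An $O(k^6\cdot k!)$ competitive Algorithm for General Metrics

**Theorem 4.** *On every metric space and for arbitrary preferences, the deterministic algorithm Split has a competitive ratio of $O(k^6\cdot k!)$.*

### 5.1 The Algorithm Split

Split uses the standard system. We denote a block by its set $V$, since the time will identify its interval.

Let $B\subseteq K$, and let $[u,v]$ lie in the interval of $V$. A *local schedule* consists of assignments $x_u,\dots,x_v:B\to V$ such that $x_t^{-1}(a_t)\in\mathcal F_t$ whenever $a_t\in V$. Its cost is
$$\sum_{u<t\le v}\ \sum_{j\in B}\delta_t\big(x_{t-1}(j),x_t(j)\big),$$
so the first assignment is free. The *toll* of $[u,v]$ is the total scale of those epochs of $V$ and its descendants that end at a time in $[u,v-1]$.

Let $f_V(B,[u,v])$ be the toll plus the minimum cost of a local schedule, or $\infty$ if there is none. This value is known at time $v$.

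The procedure Split$(V,B)$ is started at some time $u$. It produces a local schedule online for as long as $f_V(B,[u,t])$ is finite. If $|V|=1$, it keeps all of $B$ on that carrier. Otherwise it works in *phases*, each of which lies inside one epoch of $V$ and is divided into *rounds*.

Consider a phase that starts at $t_0$. Let its epoch have scale $D$ and parts $V_1,\dots,V_g$, where $V_1$ is a largest part. For $A\subseteq B$, write
$$F_i(A,t)=f_{V_i}(A,[t_0,t]).$$
The pair $(i,A)$ is *alive* at time $t$ if $F_i(A,t)\le D$. A *split* is a partition $(B_1,\dots,B_g)$ of $B$ into possibly empty sets. It is alive if all pairs $(i,B_i)$ are.

> **Split$(V,B)$ at time $t$**
>
> 1. If $t=u$, or a new epoch of $V$ begins, or no split is alive, start a new phase with $t_0=t$.
> 2. If a phase has just started or the current split is no longer alive, start a new round. Choose an alive split with $|B_1|$ as large as possible. Replace all running subcalls by fresh calls Split$(V_i,B_i)$.
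> 3. Assign the servers as the subcalls do.

An alive split exists when a phase starts. If $a_t\in V$, then $B\in\mathcal F_t$ because $f_V(B,[u,t])$ is finite, and we can give all of $B$ to the part containing $a_t$. If $a_t\notin V$, every split is alive. Subcalls run only while their pairs are alive, so their values of $f$ are finite.

The algorithm Split runs this procedure from time $0$ on the root block with $B=K$ and follows the resulting schedule.

### 5.2 The Analysis

**Lemma 5.**

1. *If $A'\subseteq A$, then $f_V(A',I)\ge f_V(A,I)$.*
2. *If $u\le v\le w$, then $f_V(B,[u,w])\ge f_V(B,[u,v])+f_V(B,[v,w])$.*
3. *If $I$ lies in an epoch $E$ of $V$ and $f_V(B,I)<D_E$, then some split has $f_{V_i}(B_i,I)<D_E$ for all $i$.*

*Proof.* For the first claim, additional servers can rest on one carrier for free. For the second, restrict a local schedule to the two intervals; costs and tolls add up.

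For the third, a local schedule of cost below $D_E$ never moves a server between parts. It therefore defines a split and a local schedule for each part. The toll of each part is included in the toll of $V$. ∎

In particular, $F_i(A,t)$ is nondecreasing in $t$. A pair that dies stays dead for the rest of the phase.

The recursion can have depth $k-1$, so we cannot afford to lose a constant factor per level. The next lemma avoids such a loss. Let $D_V(v)$ be the scale of the epoch of $V$ at time $v$, or $0$ if $|V|=1$.

**Lemma 6.** *Let $m=|V|$ and $s=|B|$. If Split$(V,B)$ runs during $[u,v]$, its local schedule costs at most*
$$240\,m^2\,s!\,\big(f_V(B,[u,v])+D_V(v)\big).$$

*Proof.* We use induction on $m$. For $m=1$ the cost is zero. For $m\ge2$, fix a phase and put
$$m_i=|V_i|,\qquad m'=m-m_1,\qquad Z=240\,s!\,D.$$
Since $m'\ge g-1\ge1$, we have $g+1\le3m'$. We show that the phase costs at most $m^2Z$.

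Consider a round $[u',v']$ with split $(B_1,\dots,B_g)$. The reassignment at time $u'$ costs at most $sD$. By induction and Lemmas 3 and 5, the subcall for $V_i$ costs at most
$$240\,m_i^2\,|B_i|!\,\big(F_i(B_i,v')-F_i(B_i,u')\big)\ +\ 240\,m_i^2\,|B_i|!\,\frac{D}{100k}.$$
We call these two terms the *progress cost* and the *restart cost*.

**On the Progress Cost.** Fix $i$ and a level $y\in(0,D]$. Consider the rounds of the phase with $F_i(B_i,u')<y\le F_i(B_i,v')$.

Suppose one of them uses $B_i=A$ and a later one uses $B_i=A'$. Then $A'\not\subseteq A$. Otherwise Lemma 5 would give $F_i(A',\cdot)\ge y$ already at the start of the later round. In particular, the sets used in these rounds are distinct, so
$$\sum_A|A|!\le\sum_{a=0}^s\binom sa a!\le e\cdot s!.$$

For $i=1$ we can say more. The set of alive splits only shrinks, and the algorithm maximizes $|B_1|$. Hence $|A'|\le|A|$, so also $A\not\subseteq A'$. The sets therefore form an antichain. The LYM inequality [21] states that an antichain of subsets of an $s$-set satisfies $\sum_A|A|!\,(s-|A|)!\le s!$. Thus $\sum_A|A|!\le s!$ for $i=1$.

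Integrating over $y$ bounds the progress cost of the phase by
$$\Big(m_1^2+e\sum_{i\ge2}m_i^2\Big)Z.$$

**On the Restart Cost.** Every round but the last ends because a pair of its split dies. If the round has $B_i=A$, this pair is $(i,A)$, or it is $(l,A')$ with $l\ne i$ and $A'\subseteq B\setminus A$. Each pair dies only once. So at most $(g+1)2^{s-|A|}\le3m'2^{s-|A|}$ rounds have $B_i=A$.

We have $\sum_{A\subseteq B}|A|!\,2^{s-|A|}\le e^2s!$ and $\sum_im_i^2\le m_1k$. The restart cost of the phase is therefore at most
$$\frac{3e^2}{100}\,m_1m'Z\le0.23\,m_1m'Z.$$

**On the Reassignments.** The phase has at most $g2^s+1\le3m'2^s$ rounds. Since $s2^s\le4\cdot s!$, the reassignments cost at most $12m's!D\le0.05\,m_1m'Z$.

**On the Total Cost.** The sum $\sum_{i\ge2}m_i^2$ is at most $m'^2$ and also at most $m_1m'$. Hence $e\sum_{i\ge2}m_i^2\le m'^2+(e-1)m_1m'$. As $e-1+0.28<2$, the phase costs at most
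$$(m_1^2+m'^2+2m_1m')Z=m^2Z.$$

Now let $[t_0,t_1]$ be any phase but the last. We claim that $f_V(B,[t_0,t_1+1])\ge D$. If its epoch ends at $t_1$, the toll gives this bound. Otherwise no split is alive at $t_1+1$, and the third claim of Lemma 5 gives it.

By the second claim of Lemma 5, the scales of these phases sum to at most $f_V(B,[u,v])$. The last phase has scale $D_V(v)$. Summing the bound $m^2Z$ over all phases proves the lemma. ∎

*Proof of Theorem 4.* For the root block $V$, Lemmas 2 and 3 give
$$f_V(K,[0,T])+D_V(T)\le\operatorname{tree}(x^*)+2R=O(k^2\,\mathrm{OPT}+k^3\mu+\Delta).$$
By (1), this is $O(k^4)\,\mathrm{OPT}+\text{const}$. By Lemma 6, the schedule $x$ of Split has $\operatorname{tree}(x)\le O(k^6\cdot k!)\,\mathrm{OPT}+\text{const}$. Following $x$ costs at most $2\operatorname{tree}(x)+k\mu+k\Delta$. ∎

## 6 A Randomized Algorithm with a Polynomial Competitive Ratio

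**Theorem 7.** *For arbitrary preferences and any carrier system with $N$ carriers, the schedule $x$ of Leader satisfies*
$$\mathbb E[\operatorname{jump}(x)]=O(k\log^4N)\,\big(\mathrm{OPT}+k\,\mathbb E[\mu]\big)+O(k\Delta).$$
*Consequently, a $\rho$-competitive algorithm for the classical $k$-Server Problem on $M$ yields the ratio $O(\rho\,k^2\log^4k)$ on $M$.*

The standard system gives $O(k^3\log^4k)$ on every metric space. The randomized $O(\log^2k)$-competitive algorithm of the preprint [6] improves this to $O(k^2\log^6k)$; we use [6] nowhere else. On a space with $n$ points, we can put an additional carrier on every point. Then $\mu=0$, and the ratio is $O(k\log^4(n+k))$.

### 6.1 The Algorithm Leader

**Features.** Draw a uniformly random order of the carriers, and draw $\beta=2^U$ with $U$ uniform in $[0,1)$. A *site* $u=(a,t)$ is a carrier together with a time. For $s\in\mathbb Z$, its *center* $c_s(u)$ is the first carrier $c$ in the order with $d_t(a,c)\le\beta2^s$. For large $s$, this is the first carrier overall.

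Call $s$ a *break* of $u$ if $c_s(u)\ne c_{s+1}(u)$. Each break defines a *feature*
$$e=\big(s;\ c_s(u),c_{s+1}(u),\dots\big).$$
Its *length* is $\ell_e=\beta2^s$. Its *depth* $q_e\ge1$ is the number of breaks $\ge s$, which is determined by $e$. Let $\varphi(u)$ be the set of features of $u$. It has fewer than $N$ elements, and their depths are distinct.

**States.** The *state* of an assignment $x$ at time $t$ is
$$\{(j,e): j\in K,\ e\in\varphi(x(j),t)\}.$$
We call its elements *coordinates*, again denote them by $e$, and give them the length and depth of their feature. Let $\ell(X)$ be the total length of a set $X$.

Let $\mathcal X_t$ be the set of states of the assignments that serve request $t$. Let $\mathcal X_0$ contain only the state $X_0$ of the assignment $x_0(j)=j$. With $\nu=kN^2$ and the harmonic number $H_N$, we have
$$\Big|\bigcup\mathcal X_t\Big|\le\nu,\qquad\sum_{e\in X}\frac1{q_e}\le kH_N\quad\text{for all }X\in\mathcal X_t.\tag{2}$$

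Put $L=\ln(1+\nu)$ and $\|X\|=L\sum_{e\in X}q_e\ell_e$. Define the work function by $w_0(X_0)=0$ and
$$w_t(X)=\min_{Y\in\mathcal X_{t-1}}\big(w_{t-1}(Y)+\|X\triangle Y\|\big)\qquad(X\in\mathcal X_t).$$

When a coordinate $e$ first appears, draw $\xi_e$ independently from the density $\psi(y)=(1+1/\nu)\exp(-y)$ on $[0,L]$. Let $G(X)=\sum_{e\in X}q_e\ell_e\xi_e$.

> **Leader at time $t$.** Among the assignments that serve request $t$, choose the lexicographically first one whose state $X_t$ minimizes $w_t(X)-G(X)$.

### 6.2 The Analysis

We condition on the movement of the carriers throughout. The first lemma relates features to distances.

**Lemma 8.** *Let $u=(a,t-1)$, $v=(b,t)$, and $P=\varphi(u)\triangle\varphi(v)$. Then*
$$d_t(a,b)\le4\ell(P)+\mu_t\qquad\text{and}\qquad\mathbb E\sum_{e\in P}q_e\ell_e=O(\log^2N)\,\big(d_t(a,b)+\mu_t\big).$$

*Proof.* If $c_i(u)=c_i(v)$, then $d_t(a,b)\le2\beta2^i+\mu_t$. So if all centers agree, we have $d_t(a,b)\le\mu_t$ and $P=\emptyset$.

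Otherwise let $s$ be the largest index with $c_s(u)\ne c_s(v)$. Taking $i=s+1$ gives $d_t(a,b)\le4\beta2^s+\mu_t$. Also, $s$ is a break of at least one of the two sites, and its feature lies in $P$. This proves the first claim.

A *record* of a site is a carrier that is strictly closer to it than all earlier carriers in the order. Every center is a record. Let $\Lambda$ be the number of records of $u$ plus that of $v$. It does not depend on $\beta$. The features for breaks above $s$ are common to both sites, and a depth is at most the number of records of its site. Hence
$$\sum_{e\in P}q_e\ell_e\le2\Lambda\,\beta2^s.$$

Let $c$ be the earlier of $c_s(u)$ and $c_s(v)$. It is a record of one site and lies within $\beta2^s$ of that site, but not of the other. Its distances to the two sites differ by at most $\lambda=d_t(a,b)+\mu_t$. So $\beta2^s$ lies in one of $\Lambda$ intervals of length $\lambda$ that do not depend on $\beta$. For each such interval $Q$,
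$$\mathbb E_\beta\sum_{i\in\mathbb Z}\beta2^i\,\mathbf 1[\beta2^i\in Q]=\int_{\mathbb R}2^y\,\mathbf 1[2^y\in Q]\,dy=\frac{\lambda}{\ln2}.$$
The expectation in the lemma is therefore at most $2\lambda\,\mathbb E[\Lambda^2]/\ln2$.

Breaking ties between distances in a fixed way can only add records. The number of records of a site then becomes a sum of independent indicators with means $1,\frac12,\dots,\frac1N$. Thus $\mathbb E[\Lambda^2]=O(\log^2N)$. ∎

Let $X_t^*$ be the states of the schedule $x^*$ from Lemma 2, and let $W^*=\sum_t\|X^*_{t-1}\triangle X^*_t\|$.

**Lemma 9.** *For every fixed order and every fixed $\beta$,*
$$\mathbb E\sum_t\ell(X_{t-1}\setminus X_t)\le(4kH_N+2)\,W^*+\ell(X_0).$$

*Proof.* Let $\Phi_t=w_t(X_t)-G(X_t)$ and $\eta_t=\Phi_t-\Phi_{t-1}$. For all values of the $\xi_e$, we have $|G(X)-G(Y)|\le\|X\triangle Y\|$. With the recurrence for $w_t$, this gives $\Phi_t\ge\Phi_{t-1}$. It also gives $\Phi_T\le W^*-G(X_T^*)\le2W^*+\Phi_0$. So
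$$\eta_t\ge0,\qquad\sum_t\eta_t\le2W^*.\tag{3}$$

Fix a coordinate $e$ and all perturbations except $\xi_e$. Let $\kappa=q_e\ell_e$. As a function of $\xi_e$, the value $\Phi_t$ is a minimum of affine functions with slopes $0$ and $-\kappa$. So there is a threshold $\theta_t\in[0,L]$ with the following property. Below it, the slope is $0$ and $e\notin X_t$. Above it, the slope is $-\kappa$ and $e\in X_t$.

*Rising thresholds.* If $\theta_{t-1}<\theta_t$, then $\eta_t$ has slope $\kappa$ between the thresholds and slope $0$ elsewhere. As $\eta_t\ge0$ at $\xi_e=0$, it is at least $\kappa$ times the length of $(\theta_{t-1},\theta_t)\cap(0,\xi_e)$. This length is positive only if $e\in X_{t-1}$. Therefore
$$\kappa\int_{\theta_{t-1}}^{\theta_t}\Pr[\xi_e>y]\,dy\le\mathbb E\big[\eta_t\,\mathbf 1[e\in X_{t-1}]\big].\tag{4}$$

*Falling thresholds.* If $\theta_t<\theta_{t-1}$, then $e\in\bigcup\mathcal X_t$, and $\eta_t$ has slope $-\kappa$ between the thresholds. As $\eta_t\ge0$ at $\xi_e=L$, the same argument gives
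$$\kappa\int_{\theta_t}^{\theta_{t-1}}\Pr[\xi_e<y]\,dy\le\mathbb E[\eta_t].\tag{5}$$

Let $\operatorname{up}(y)$ and $\operatorname{down}(y)$ count the steps in which the threshold crosses $y$ upwards and downwards. For almost every value $y$ of $\xi_e$, the coordinate leaves the state exactly $\operatorname{up}(y)$ times. Crossings alternate, so $\operatorname{up}(y)\le\operatorname{down}(y)+\mathbf 1[e\in X_0]$. The density satisfies
$$\psi(y)=\Pr[\xi_e>y]+\frac1\nu\le2\Pr[\xi_e>y]+\frac1\nu\Pr[\xi_e<y].$$
Using (4), (5), and $L\le\nu$, we obtain
$$\ell_e\int_0^L\psi(y)\operatorname{up}(y)\,dy\le\frac2{q_e}\sum_t\mathbb E\big[\eta_t\mathbf 1[e\in X_{t-1}]\big]+\frac1\nu\sum_{t:\,e\in\bigcup\mathcal X_t}\mathbb E[\eta_t]+\ell_e\mathbf 1[e\in X_0].$$
Average over the other perturbations and sum over $e$. By (2), the right side becomes at most $(2kH_N+1)\sum_t\mathbb E[\eta_t]+\ell(X_0)$. Now apply (3). ∎

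*Proof of Theorem 7.* At a break $s$, the first carrier is farther than $\beta2^s$ from the site. So $\beta2^s<\Delta+\mu$, and every state has length at most $2k(\Delta+\mu)$. By Lemma 8,
$$\operatorname{jump}(x)\le4\sum_t\ell(X_{t-1}\triangle X_t)+k\mu\le8\sum_t\ell(X_{t-1}\setminus X_t)+4\ell(X_T)+k\mu.$$
Lemmas 8 and 2 also give
$$\mathbb E[W^*]=O(L\log^2N)\,\big(\operatorname{jump}(x^*)+k\mu\big)=O(\log^3N)\,(\mathrm{OPT}+k\mu).$$
Lemma 9 and an average over the carriers give the bound on $\mathbb E[\operatorname{jump}(x)]$. The competitive ratio follows from Lemma 2 with $N=k$ and $\mathbb E[\mu]\le\rho\cdot\mathrm{OPT}+\text{const}$. ∎

## 7 A Deterministic Algorithm for Laminar Preferences

Laminar families describe servers whose capabilities form a hierarchy. The model of Castenow et al. is the family consisting of $K$ and the singletons.

**Theorem 10.** *Suppose all requests are set requests $(r_t,S_t)$ with $S_t$ in a given laminar family $\mathcal S$ of nonempty sets. On every metric space, the deterministic algorithm Quota has a competitive ratio of $O(k^8\log^4k)$.*

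### 7.1 The Algorithm Quota

Quota uses the standard system and its hierarchy. Let $x$ be the random schedule of Leader on the same carriers, and let $z_t(j,V)=\Pr[x_t(j)\in V]$. These numbers are determined by the requests up to time $t$. Put $\varepsilon=1/(3k^2)$.

Each epoch with parts $V_1,\dots,V_g$ stores a copy $y$ of the matrix $(z_t(j,V_i))_{j,i}$. The copy is *refreshed* when the epoch starts and whenever its entrywise $\ell_1$-distance from the current matrix exceeds $\varepsilon$. This defines $y(j,V)$ for every current block except the root, for which we set $y(j,V)=1$.

Write $y(S,V)=\sum_{j\in S}y(j,V)$, and likewise for $z_t$. The *quota* of $S\in\mathcal S$ in $V$ is
$$n(S,V)=\big\lfloor y(S,V)+\varepsilon|S|(3|V|-2)\big\rfloor.$$
A server set $B$ *meets the quotas* of $V$ if $|B\cap S|\ge n(S,V)$ for all $S\in\mathcal S$.

> **Quota at time $t$.** Give $K$ to the root and proceed downwards. A block divides its server set $B$ among its parts as follows, making all choices by a fixed rule.
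>
> 1. Process the sets $S\in\mathcal S$ by increasing size. For each $i$, give undistributed servers of $B\cap S$ to $V_i$ until it holds $n(S,V_i)$ servers of $S$.
> 2. Give all remaining servers to $V_1$.

### 7.2 The Analysis

**Lemma 11.** *Quota is well defined, gives every block a set that meets its quotas, and serves every request.*

*Proof.* The expression inside the floor is nonnegative and additive in $S$. So for disjoint sets $S_1,\dots,S_l\in\mathcal S$ contained in $S$,
$$\sum_hn(S_h,V)\le n(S,V).\tag{6}$$
For the parts of $V$, we have $\sum_iy(S,V_i)\le z_t(S,V)+\varepsilon\le y(S,V)+2\varepsilon$. Since $g\ge2$, we also have $\sum_i(3|V_i|-2)\le(3|V|-2)-2$. Together,
$$\sum_in(S,V_i)\le n(S,V).\tag{7}$$

The set $K$ meets the quotas of the root because $\varepsilon k(3k-2)<1$. Suppose $B$ meets the quotas of $V$. We show that right after $S$ is processed, each $V_i$ holds exactly $n(S,V_i)$ servers of $S$.

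By laminarity, the servers of $S$ distributed earlier lie in the maximal proper subsets of $S$ in $\mathcal S$, and each $V_i$ holds exactly its quota of each of these sets. By (6), no part holds too many servers of $S$. By (7), $B\cap S$ is large enough to fill all the quotas.

Finally, Leader always serves the request, so $z_t(S_t,\{a_t\})\ge1$. Hence $n(S_t,\{a_t\})\ge\lfloor1-\varepsilon+\varepsilon|S_t|\rfloor\ge1$, and $a_t$ receives a server of $S_t$. ∎

*Proof of Theorem 10.* Let $x'$ be the schedule of Quota. Suppose a server jumps from $a$ to $b$ at time $t$. Then the epoch separating $a$ and $b$, or an ancestor of it, was refreshed at time $t$. Otherwise all divisions down to and including that epoch would be unchanged. So each jump costs at most the largest scale refreshed at that time. If $E$ is refreshed $n_E$ times, then
$$\operatorname{tree}(x')\le k\sum_En_ED_E.$$

Between two refreshes of $E$, its matrix changes by more than $\varepsilon$. The change in one step is at most twice the expected number of jumps of Leader that enter or leave a part of $E$.

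A jump from $a$ to $b$ does so only for the epoch separating $a$ and $b$, and for the epochs below it on the paths to $a$ and $b$. By Lemma 3, their scales sum to at most $2\delta_t(a,b)$. Therefore
$$\sum_En_ED_E\le R+\frac4\varepsilon\,\mathbb E[\operatorname{tree}(x)].$$
By Lemma 3, Theorem 7, and (1),
$$\operatorname{tree}(x')\le kR+O(k^5)\,\mathbb E[\operatorname{jump}(x)]\le O(k^8\log^4k)\,\mathrm{OPT}+\text{const}.$$
Following $x'$ costs at most $2\operatorname{tree}(x')+k\mu+k\Delta$. ∎

### 7.3 One Additional Set can make the Competitive Ratio Exponential

**Theorem 12.** *Let $k=2n$ with $n$ even. There are a metric space and a family, consisting of a laminar family and one further set, for which every deterministic algorithm has a competitive ratio of at least $\frac14\binom n{n/2}$.*

*Proof.* Name the servers $u_1,\dots,u_n,v_1,\dots,v_n$. The laminar family consists of $K$, the pairs $\{u_i,v_i\}$, and the singletons $\{v_i\}$. The further set is $Y=\{v_1,\dots,v_n\}$.

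Let $W=\binom n{n/2}$. The space has two points $p,q$ at distance $1$ and $n/2$ *far* points. All other distances are $W$. For each $A\subseteq\{1,\dots,n\}$ of size $n/2$, we keep one offline solution. At rest, it has the servers $u_i$ with $i\in A$ on the far points and all other servers on $p$.

A round has two stages. In the first, we issue a general request at an uncovered far point, or the request $(p,\{v_i\})$ for some $v_i$ that is not on $p$, for as long as possible. These requests are free for all offline solutions, so a competitive algorithm must let the stage end. The far points are then covered by servers $u_i$, $i\in A$, for some $A$ of size $n/2$.

In the second stage, we issue unserved requests from the list
$$(p,\{u_i,v_i\})\ \text{ for }i\in A,\qquad(p,\{v_i\})\ \text{ for }i\notin A,\qquad(q,Y),$$
until the algorithm has paid at least $W$ in this stage. Until then, no server has left a far point. The requests at $p$ therefore need all of $Y$, so some request in the list is unserved. Each request costs the algorithm at least $1$, so the stage ends.

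A solution $A'\ne A$ picks $i\in A\setminus A'$ and keeps $v_i$ on $q$ during the stage. This costs $2$, including the return. Solution $A$ does the same for some $i\in A$ and also brings $u_i$ to $p$ and back, for an additional $2W$. The $W$ solutions thus pay $4$ per round on average, while the algorithm pays at least $W$. ∎

## 8 Closing Remarks

With arbitrary preferences, the deterministic competitive ratio on general metrics is $k!$ up to a factor of $O(k^6)$. Randomization and laminar preferences each reduce it to a polynomial.

We have not determined the polynomial factors. In the deterministic case, it is open whether $O(k!)$ is achievable. In the randomized case, a factor of about $k$ remains between $\Omega(k)$ and $O(k^2\log^6k)$. It comes from charging each carrier movement to all $k$ servers. For laminar families, our exponent is probably far from optimal, and we do not improve the linear bounds of Castenow et al. for their family.

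Our algorithms are not efficient, since they optimize over exponentially many assignments. Efficient versions of Leader and Quota would be of interest. Finally, Theorems 10 and 12 raise the question of exactly which families admit a polynomial deterministic ratio on all metrics.
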